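\documentclass[12pt]{amsart}
\usepackage{a4wide,amssymb,amsmath,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\smat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
\newcommand{\pmat}[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}
\newcommand{\Ab}{\mathbb{A}}
\newcommand{\Cb}{\mathbb{C}}
\newcommand{\Qb}{\mathbb{Q}}
\newcommand{\Rb}{\mathbb{R}}
\newcommand{\Zb}{\mathbb{Z}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Nm}{\mathrm{Nm}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\cha}{\mathrm{Char}}
\newcommand{\bs}{\backslash}

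\begin{document}
\title[Hilbert Eisenstein Series are Doi-Naganuma Lifts]{A Short Proof that Hilbert Eisenstein Series are Doi-Naganuma Lifts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Li and Zhang proved that the Hilbert Eisenstein series attached to a Galois quartic CM field are Doi-Naganuma lifts of Eisenstein series over $\Qb$, to any prescribed order at $s=0$. We give a short proof, in which the Schwartz function is explicit and the section over $\Qb$ is a reproducing kernel. It needs neither the structure of local principal series nor Whittaker coefficients, and it gives an exact identity for all $s$ and all standard sections.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Let $F$ be a real quadratic field, $G=\SL_2$ with upper triangular subgroup $B$, and $H=\mathrm{Res}_{F/\Qb}G$. A Hecke character $\chi$ of $F$ and a standard section $\Phi$ of the induced representation $I(s,\chi)$ determine the Hilbert Eisenstein series
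\begin{equation}\label{eq:E}
E(h,\Phi,s):=\sum_{\gamma\in B(F)\bs G(F)}\Phi(\gamma h,s),\qquad h\in H(\Ab).
\end{equation}
When $\chi$ belongs to a CM extension $E/F$, the Weil representation produces special standard sections, called Siegel sections. Among the resulting series are the incoherent ones, whose derivatives at $s=0$ occur in the work of Gross and Zagier \cite{GZ85} and of Kudla \cite{Kudla97}.

Another source of Hilbert modular forms is the lifting of Doi and Naganuma \cite{DN69}. By \cite{Zagier75,Kudla78}, it is given by the theta kernel $\theta(g,h,\varphi)$ of a quadratic space $V$ of signature $(2,2)$ with spin group $H$ (see section \ref{subsec:Weil}). If $E/\Qb$ is Galois, then $\chi=\chi_1\circ\Nm=\chi_2\circ\Nm$ for two Hecke characters $\chi_1,\chi_2$ of $\Qb$. The lift of the Eisenstein series on $G(\Ab)$ attached to $\Xi\in I(s,\chi_2)$ is
\begin{equation}\label{eq:I}
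I(h,\Xi,\varphi,s):=\int_{G(\Qb)\bs G(\Ab)}E(g,\Xi,s)\,\theta(g,h,\varphi)\,dg .
\end{equation}
The purpose of this note is to give a simple proof of the main theorem of Li and Zhang.

\begin{theorem}[{\cite[Theorem 1.1]{LZ25}}]\label{thm:main}
Suppose $\chi$ is the quadratic character of a CM extension $E/F$ that is Galois over $\Qb$. Let $\Phi\in I(s,\chi)$ be a Siegel section, $C(s)$ a function real-analytic at $s=0$, and $n\ge1$. Then
\[
I(h,\Xi,\varphi,s)=C(s)E(h,\Phi,s)+O(s^n)
\]
for some standard section $\Xi\in I(s,\chi_2)$ and some $\varphi\in\Sc(V(\Ab))$.
\end{theorem}

We deduce it from an identity without error term. Write $\chi_F$ for the character of $F/\Qb$, $\Gamma_\Rb(s)=\pi^{-s/2}\Gamma(s/2)$, and $L^N$ for an $L$-function without its Euler factors at $p\mid N$. Let $d>0$ be the scaling of the quadratic form on $V$ in \eqref{eq:V}.

\begin{theorem}\label{thm:exact}
Let $\chi_1$ be an odd Hecke character of $\Qb$ of finite order, $\chi_2=\chi_1\chi_F$ and $\chi=\chi_1\circ\Nm$. For any standard section $\Phi\in I(s,\chi)$, there are integers $N,r\ge1$ with the following property. Put
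\begin{equation}\label{eq:A}
A(s):=d^{-(s+r+1)/2}\,\Gamma_\Rb(s+r+1)\,L^N(s+1,\chi_1).
\end{equation}
For every $P\in\Cb[X]$, there are a standard section $\Xi\in I(s,\chi_2)$ and $\varphi\in\Sc(V(\Ab))$ such that
\[
I(h,\Xi,\varphi,s)=P(2^{-s})A(s)E(h,\Phi,s)
\]
for all $h\in H(\Ab)$, as meromorphic functions of $s\in\Cb$.
\end{theorem}

\begin{remark}
For our $\varphi$, the integral \eqref{eq:I} converges absolutely away from the poles of $E(g,\Xi,s)$, in particular near $s=0$. So no regularization is involved. The explicit examples and the arithmetic applications in \cite{LZ25} are separate results, which we do not treat.
\end{remark}

\subsection*{Proof Strategy and Innovations}
In \cite{LZ25}, the integral \eqref{eq:I} is unfolded, and a local matching problem in the pair $(\Xi_p,\varphi_p)$ is solved at each place. At the bad primes, this is first done at $s=0$, using the Kudla-Rallis decomposition of the principal series \cite{KR92}, the non-vanishing of certain Whittaker coefficients, and Goursat's lemma. The higher Taylor coefficients are corrected afterwards. We know of no other proof of Theorem \ref{thm:main}.

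Our argument separates the two unknowns. Let $\Lambda_s(\varphi)\in I(s,\chi)$ be the Mellin transform of $\varphi$ along isotropic lines, defined in \eqref{eq:Lambda}.
\begin{enumerate}
\item Once $\varphi$ is given, $\Xi$ can be chosen to act as a delta function on the maximal compact subgroup. The lift is then the Eisenstein series of $\Lambda_s(\varphi)$. This is one step of linear algebra, carried out at all places at once (Proposition \ref{prop:Xi}).
\item The equation $\Lambda_s(\varphi)=A(s)\Phi$ is solved by copying the values of $\Phi$ onto the isotropic cone (section \ref{sec:match}). The Weil representation of $G$ plays no part in this step.
\end{enumerate}

Several ingredients come from earlier work. From \cite{LZ25} we take the unfolding, the map $\Lambda_s$, the linear forms used at the real place, and the idea of adjusting Taylor coefficients by dilation at a prime. We reprove what we use. Step (1) is a global form of the familiar Rankin-Selberg device of choosing sections with small support, of which an Iwahori level version appears in \cite[Remark 4.7]{LZ25}. Step (2) is the analogue for the cone of the classical construction of Godement sections from Schwartz functions on the plane (see e.g.\ \cite{JZ87}).

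Integrals of a theta kernel against an Eisenstein series were studied by Kudla and Rallis \cite{KR94}, and the convergence criterion \eqref{eq:zero} is well known (see e.g.\ \cite{GS16}). The closest classical result is due to Kiefer \cite{Kiefer21}. He expresses lifts of vector-valued Eisenstein series as sums over the isotropic vectors in a coset of a fixed lattice, and describes the image of the lift. His sufficient condition for surjectivity requires two rational hyperbolic planes, whereas $V$ contains only one. Zhang \cite{Zhang26} has since proved a cuspidal analogue of Theorem \ref{thm:main} for non-Galois quartic CM fields, using strong multiplicity one.

\section{Preliminaries}
We write $\Ab$ and $\hat\Qb$ for the adeles and finite adeles of $\Qb$, and $\psi$ for the character of $\Qb\bs\Ab$ with $\psi_\infty(x)=e^{2\pi ix}$. The conjugation of $F$ is $\nu\mapsto\nu'$, and $\hat\Oc:=\Oc_F\otimes\hat\Zb$.

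\subsection{Group and Measures}
Put
\[
n(b)=\smat1b01,\quad m(a)=\smat a00{a^{-1}},\quad w=\smat01{-1}0,\quad
\kappa(\theta)=\smat{\cos\theta}{\sin\theta}{-\sin\theta}{\cos\theta}.
\]
The groups $K:=\SO_2(\Rb)\SL_2(\hat\Zb)$ and $K_H:=\SO_2(\Rb)^2\,\SL_2(\hat\Oc)$ satisfy $G(\Ab)=B(\Ab)K$ and $H(\Ab)=B(\Ab_F)K_H$. The measure $db$ gives $\Qb\bs\Ab$ volume $1$. The measure $d^\times a$ is $da/|a|$ on $\Rb^\times$ and gives each $\Zb_p^\times$ volume $1$. For any Haar measure $dg$ on $G(\Ab)$, there is a Haar measure $dk$ on $K$ such that
\begin{equation}\label{eq:Iwasawa}
\int_{B(\Qb)\bs G(\Ab)}f(g)\,dg=\int_K\int_{\Qb^\times\bs\Ab^\times}\int_{\Qb\bs\Ab}f(n(b)m(a)k)\,|a|^{-2}\,db\,d^\times a\,dk .
\end{equation}

\subsection{Hecke Characters}
In the setting of Theorem \ref{thm:main}, the group $\Gal(E/\Qb)$ has order $4$ and is therefore abelian. The non-trivial character of $\Gal(E/F)$ has two extensions $\chi_1,\chi_2$ to it, and they differ by $\chi_F$. By class field theory, restriction of Galois characters corresponds to composition with the norm. Since $\chi$ is the sign character at both real places, we obtain
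\begin{equation}\label{eq:chars}
\chi=\chi_1\circ\Nm,\qquad \chi_2=\chi_1\chi_F,\qquad \chi_{1,\infty}=\sgn .
\end{equation}
These are the hypotheses of Theorem \ref{thm:exact}. From now on, $\chi_1,\chi_2,\chi$ are any characters of finite order satisfying them.

\subsection{Weil Representation}\label{subsec:Weil}
Fix $d\in\Qb_{>0}$ and let
\begin{equation}\label{eq:V}
V:=\{x\in M_2(F):{}^tx=x'\},\qquad Q:=d\cdot\det .
\end{equation}
An element $h\in H$ acts on $V$ by the isometry $x\mapsto hx\,{}^th'$, which we abbreviate to $hx$. For the isotropic vector $x_0:=\smat1000$, we have
\begin{equation}\label{eq:orbit}
h^{-1}x_0=\pmat{ee'}{-ec'}{-ce'}{cc'}\qquad\text{if } h=\pmat{*}{*}{c}{e}.
\end{equation}
The Weil representation $\omega$ of $G(\Ab)$ on $\Sc(V(\Ab))$ commutes with the action of $H(\Ab)$ and satisfies
\begin{equation}\label{eq:Weil}
(\omega(n(b)m(a))\varphi)(x)=\psi(bQ(x))\,\chi_F(a)\,|a|^2\varphi(ax).
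\end{equation}
The theta kernel $\theta(g,h,\varphi):=\sum_{x\in V}(\omega(g)\varphi)(h^{-1}x)$ is left $G(\Qb)$-invariant \cite{Weil64}.

The first real embedding of $F$ identifies $V(\Rb)$ with $M_2(\Rb)$, on which $(h_1,h_2)\in H(\Rb)=\SL_2(\Rb)^2$ acts by $x\mapsto h_1x\,{}^th_2$. Let $\|x\|^2$ be the sum of the squares of the entries of $x$. We define $\Sc^-\subset\Sc(V(\Ab))$ to be the span of the functions
\[
q(x)e^{-\pi d\|x\|^2}\otimes\varphi_f,\qquad q\text{ an odd polynomial on }V(\Rb),\quad \varphi_f\in\Sc(V(\hat\Qb)).
\]
Every $\varphi\in\Sc^-$ is $K$-finite. Indeed, $\varphi_f$ is fixed by an open subgroup. At the real place, $d\|x\|^2$ is a majorant of $2Q$, so $q(x)e^{-\pi d\|x\|^2}$ is a finite sum of Hermite functions, and these are eigenvectors of $\SO_2(\Rb)$ \cite[Chapter 4]{Folland89}. Moreover, $(-1,1)\in H(\Rb)$ acts on $V(\Rb)$ by $-1$ and commutes with $\omega$. Hence $\omega(g)\varphi$ is again odd in the real variable, and
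\begin{equation}\label{eq:zero}
(\omega(g)\varphi)(0)=0\qquad\text{for all }g\in G(\Ab),\ \varphi\in\Sc^-.
\end{equation}

\subsection{Hilbert Eisenstein Series}\label{subsec:Eis}
The space $I(s,\chi)$ consists of the smooth functions on $H(\Ab)$ with
\[
\Phi(n(\beta)m(\alpha)h,s)=\chi(\alpha)|\Nm(\alpha)|^{s+1}\Phi(h,s),\qquad \beta\in\Ab_F,\ \alpha\in\Ab_F^\times .
\]
A section is \emph{standard} if its restriction to $K_H$ is right $K_H$-finite and independent of $s$. Siegel sections \cite[Definition 2.3]{LZ25} are standard, and we need to know nothing else about them. Standard sections of $I(s,\chi_2)$ on $G(\Ab)$ and the series $E(g,\Xi,s)$ are defined in the same way over $\Qb$. By the Iwasawa decomposition, these sections correspond bijectively to the right $K$-finite continuous functions $\Xi$ on $K$ with
\begin{equation}\label{eq:std}
\Xi(n(b)m(u)k)=\chi_2(u)\Xi(k)\qquad\text{for } n(b)m(u)\in K .
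\end{equation}

We use the following standard facts \cite[II.1 and IV.1]{MW95}. The Eisenstein series of a standard section converges absolutely for $\Re(s)>1$, continues meromorphically to $\Cb$, and is holomorphic on $\Re(s)=0$. Away from its poles, it has moderate growth locally uniformly in $s$.

\subsection{Theta Function and Doi-Naganuma Lift}
For $\varphi\in\Sc(V(\Ab))$ and $\Re(s)>0$, consider the convergent Tate integral
\begin{equation}\label{eq:Lambda}
\Lambda_s(\varphi)(h):=\int_{\Ab^\times}\varphi(a\,h^{-1}x_0)\,\chi_1(a)|a|^{s+1}\,d^\times a .
\end{equation}
By \eqref{eq:orbit}, we have $(n(\beta)m(\alpha))^{-1}x_0=\Nm(\alpha)^{-1}x_0$. The substitution $a\mapsto\Nm(\alpha)a$ therefore shows that $\Lambda_s(\varphi)\in I(s,\chi)$. We denote its Eisenstein series by
\[
J_{h,s}(\varphi):=\sum_{\gamma\in B(F)\bs G(F)}\Lambda_s(\varphi)(\gamma h).
\]

\begin{lemma}\label{lemma:unfold}
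For $\Re(s)>4$ and any $\varphi\in\Sc(V(\Ab))$, this series converges absolutely, and
\begin{equation}\label{eq:equiv}
J_{h,s}(\omega(n(b)m(u))\varphi)=\overline{\chi_2(u)}\,J_{h,s}(\varphi)\qquad\text{if }|u|=1 .
\end{equation}
If $\varphi\in\Sc^-$ and $\Xi\in I(s,\chi_2)$ is standard, then \eqref{eq:I} converges absolutely away from the poles of $E(g,\Xi,s)$ and is meromorphic in $s$. For $\Re(s)>4$, it is given by
\begin{equation}\label{eq:unfold}
I(h,\Xi,\varphi,s)=\int_K\Xi(k)\,J_{h,s}(\omega(k)\varphi)\,dk .
\end{equation}
\end{lemma}

\begin{proof}
All convergence statements come from the bound
\begin{equation}\label{eq:bound}
\sum_{0\ne x\in V}|\varphi(a\,h^{-1}x)|\ll_{\varphi,h,t}|a|^{-t}\qquad(a\in\Ab^\times,\ t>4).
\end{equation}
To prove it, use $\Qb^\times$-invariance to assume $a\in\Rb_{>0}\hat\Zb^\times$. Then only the $x$ in a fixed lattice of rank $4$ contribute, and each contributes $O((|a|\,\|x\|)^{-t})$. Taking $t=5$ for $|a|\le1$ and $t$ large for $|a|\ge1$, we see that $|a|^{s+1}$ times the sum in \eqref{eq:bound} is integrable over $\Qb^\times\bs\Ab^\times$ when $\Re(s)>4$.

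A non-zero isotropic vector of $V$ is a rational multiple of exactly one of the vectors $x_0$ and $\smat{\mu\mu'}{\mu}{\mu'}{1}$ with $\mu\in F$. By \eqref{eq:orbit}, these are the vectors $\gamma^{-1}x_0$ for $\gamma=1$ and $\gamma=wn(-\mu)$, and these $\gamma$ represent $B(F)\bs G(F)$. Hence, with absolute convergence,
\begin{equation}\label{eq:J}
J_{h,s}(\varphi)=\int_{\Qb^\times\bs\Ab^\times}\chi_1(a)|a|^{s+1}\sum_{x\neq0,\ Q(x)=0}\varphi(a\,h^{-1}x)\,d^\times a .
\end{equation}
Now \eqref{eq:equiv} follows from \eqref{eq:Weil} and the substitution $a\mapsto u^{-1}a$, as $\chi_F\chi_1^{-1}=\overline{\chi_2}$.

Let $\varphi\in\Sc^-$. By \eqref{eq:Weil} and \eqref{eq:zero},
\[
\theta(n(b)m(a)k,h,\varphi)=\chi_F(a)|a|^2\sum_{0\ne x\in V}\psi(bQ(x))\,(\omega(k)\varphi)(a\,h^{-1}x).
\]
Since $\varphi$ is $K$-finite, \eqref{eq:bound} holds for $\omega(k)\varphi$ uniformly in $k\in K$. So $\theta$ decreases rapidly on a Siegel set, which gives the convergence and meromorphy of \eqref{eq:I}. The same bound shows that $\Xi(g,s)\theta(g,h,\varphi)$ is absolutely integrable over $B(\Qb)\bs G(\Ab)$ for $\Re(s)>4$. We may thus unfold $E(g,\Xi,s)$ and apply \eqref{eq:Iwasawa}. The integral over $b$ keeps only the terms with $Q(x)=0$, and the factors depending on $a$ combine to
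\[
\chi_2(a)|a|^{s+1}\cdot\chi_F(a)|a|^2\cdot|a|^{-2}=\chi_1(a)|a|^{s+1}.
\]
In view of \eqref{eq:J}, this is \eqref{eq:unfold}.
\end{proof}

The next result removes the integral over $K$ from the problem.

\begin{proposition}\label{prop:Xi}
For every $\varphi\in\Sc^-$, there is a standard section $\Xi\in I(s,\chi_2)$ such that
\[
I(h,\Xi,\varphi,s)=J_{h,s}(\varphi)\qquad\text{for all }h\in H(\Ab),\ \Re(s)>4 .
\]
\end{proposition}

\begin{proof}
Let $U\subset L^2(K,dk)$ be the span of the functions $k\mapsto J_{h,s}(\omega(k)\varphi)$, as $h$ and $s$ vary. They are matrix coefficients of the finite dimensional representation of $K$ generated by $\varphi$. So $U$ is finite dimensional and consists of continuous $K$-finite functions. Choose an orthonormal basis $\{f_j\}$ of $U$ and set
\[
\Xi(k):=\sum_jf_j(1)\overline{f_j(k)} .
\]
By \eqref{eq:equiv}, each $\overline{f_j}$ satisfies \eqref{eq:std}, so $\Xi$ defines a standard section. By orthonormality, $\int_K\Xi(k)f(k)\,dk=f(1)$ for all $f\in U$. Now apply \eqref{eq:unfold}.
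\end{proof}

\section{Matching Sections}\label{sec:match}
It remains to produce a given section as a Mellin transform.

\begin{theorem}\label{thm:match}
Let $\Phi\in I(s,\chi)$ be standard. There are $N,r\ge1$ such that, for every $P\in\Cb[X]$, some $\varphi\in\Sc^-$ satisfies
\[
\Lambda_s(\varphi)(h)=P(2^{-s})A(s)\Phi(h,s)\qquad\text{for all }h\in H(\Ab),\ \Re(s)>0,
\]
with $A(s)$ as in \eqref{eq:A}.
\end{theorem}

\begin{proof}[Proof of Theorems \ref{thm:exact} and \ref{thm:main}]
Take $\varphi$ from Theorem \ref{thm:match}, and then $\Xi$ from Proposition \ref{prop:Xi}. This gives Theorem \ref{thm:exact} for $\Re(s)>4$, and hence for all $s$ by continuation.

Since $\chi_1$ is non-trivial, $L(s,\chi_1)$ is holomorphic and non-zero at $s=1$ by Dirichlet's theorem. So $C(s)/A(s)$ is a convergent power series in $s$, and therefore also in the local coordinate $2^{-s}-1$. Truncating the latter series gives a polynomial $P$ with $P(2^{-s})A(s)=C(s)+O(s^n)$. As $E(h,\Phi,s)$ is holomorphic at $s=0$, Theorem \ref{thm:main} follows.
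\end{proof}

Below, $\Lambda_{s,\infty}$ and $\Lambda_{s,f}$ denote the factors of \eqref{eq:Lambda} over $\Rb^\times$ and $\hat\Qb^\times$.

\subsection{Archimedean Part}
\begin{lemma}\label{lemma:arch}
Let $l_1,l_2,r$ be odd integers with $|l_1|,|l_2|\le r$. There is a homogeneous polynomial $q$ of degree $r$ such that $\varphi_\infty(x):=q(x)e^{-\pi d\|x\|^2}$ satisfies
\[
\Lambda_{s,\infty}(\varphi_\infty)(\kappa(\theta_1),\kappa(\theta_2))=d^{-(s+r+1)/2}\,\Gamma_\Rb(s+r+1)\,e^{i(l_1\theta_1+l_2\theta_2)} .
\]
\end{lemma}

\begin{proof}
Write $l_1=\epsilon_1+\dots+\epsilon_r$ and $l_2=\delta_1+\dots+\delta_r$ with $\epsilon_j,\delta_j\in\{\pm1\}$, and put
\[
q(x):=\prod_{j=1}^r\begin{pmatrix}1&i\epsilon_j\end{pmatrix}x\begin{pmatrix}1\\ i\delta_j\end{pmatrix}.
\]
The vector
\[
y:=(\kappa(\theta_1),\kappa(\theta_2))^{-1}x_0=\begin{pmatrix}\cos\theta_1\\ \sin\theta_1\end{pmatrix}\begin{pmatrix}\cos\theta_2&\sin\theta_2\end{pmatrix}
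\]
has $\|y\|=1$ and $q(y)=e^{i(l_1\theta_1+l_2\theta_2)}$. As $r$ is odd and $\chi_{1,\infty}=\sgn$, the left hand side in the lemma is
\[
2q(y)\int_0^\infty a^{s+r+1}e^{-\pi da^2}\,\frac{da}a=q(y)\,d^{-(s+r+1)/2}\,\Gamma_\Rb(s+r+1).\qedhere
\]
\end{proof}

\subsection{Non-archimedean Part}
The lattice $\hat L:=V(\hat\Qb)\cap M_2(\hat\Oc)$ is stable under $\SL_2(\hat\Oc)$. Let $N$ be a multiple of the conductor of $\chi_1$, and $K_0(N)\subset\SL_2(\hat\Oc)$ the subgroup of matrices that are upper triangular modulo $N$. Fix a set $R$ of representatives for the finite set $K_0(N)\bs\SL_2(\hat\Oc)$.

\begin{lemma}\label{lemma:nonarch}
Let $\Psi$ be a function on $\SL_2(\hat\Oc)$ that factors through reduction modulo $N$ and satisfies $\Psi(n(\beta)m(\alpha)k)=\chi(\alpha)\Psi(k)$ for $\beta\in\hat\Oc$ and $\alpha\in\hat\Oc^\times$. Then
\[
\varphi_f:=|(\Zb/N\Zb)^\times|\sum_{\rho\in R}\Psi(\rho)\,\cha(\rho^{-1}x_0+N\hat L)
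\]
satisfies $\Lambda_{s,f}(\varphi_f)(k)=L^N(s+1,\chi_1)\Psi(k)$ for all $k\in\SL_2(\hat\Oc)$.
\end{lemma}

\begin{proof}
Matrices congruent to $1$ modulo $N$ act trivially on $\hat L/N\hat L$, so both sides depend only on $k$ modulo $N$. They also transform in the same way under $B(\hat\Oc)$ on the left. Since $B(\hat\Oc)$ and $K_0(N)$ have the same image modulo $N$, we may assume $k\in R$.

Suppose $a\,k^{-1}x_0\in\rho^{-1}x_0+N\hat L$ with $a\in\hat\Qb^\times$ and $\rho\in R$, and let $(c,e)$ be the bottom row of $k\rho^{-1}$. Applying $\rho$ and using \eqref{eq:orbit}, we find that $1-aee'$ and $ace'$ lie in $N\hat\Oc$. Therefore
\[
c=c\,(1-aee')+e\,(ace')\in N\hat\Oc,
\]
which forces $\rho=k$. For $\rho=k$, the condition says precisely that $a\in1+N\hat\Zb$. Thus
\[
\Lambda_{s,f}(\varphi_f)(k)=\Psi(k)\,|(\Zb/N\Zb)^\times|\int_{\hat\Qb^\times\cap(1+N\hat\Zb)}\chi_1(a)|a|^{s+1}\,d^\times a .
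\]
In this integral, the primes $p\mid N$ contribute $\prod_{p\mid N}\mathrm{vol}(1+N\Zb_p)=|(\Zb/N\Zb)^\times|^{-1}$. Each prime $p\nmid N$ contributes its Euler factor $(1-\chi_{1,p}(p)p^{-s-1})^{-1}$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:match}}
As $\Phi$ is $K_H$-finite, its restriction to $K_H$ is a finite sum
\[
\sum_{l=(l_1,l_2)}e^{i(l_1\theta_1+l_2\theta_2)}\,\Psi_l(k),\qquad k\in\SL_2(\hat\Oc).
\]
Left equivariance under $m(-1)=\kappa(\pi)$ at each real place shows that $l_1$ and $l_2$ are odd. Choose an odd $r$ bounding all the $|l_j|$, and a multiple $N$ of the conductor of $\chi_1$ such that every $\Psi_l$ factors through reduction modulo $N$. Lemmas \ref{lemma:arch} and \ref{lemma:nonarch} provide functions $\varphi_{\infty,l}$ and $\varphi_{f,l}$. Their combination $\varphi_0:=\sum_l\varphi_{\infty,l}\otimes\varphi_{f,l}\in\Sc^-$ satisfies $\Lambda_s(\varphi_0)=A(s)\Phi$ on $K_H$. Both sides lie in $I(s,\chi)$, so they agree on $H(\Ab)$.

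Finally, let $\varpi$ be the idele equal to $2$ at the prime $2$ and to $1$ elsewhere. The operator
\[
(T\varphi)(x):=2\chi_1(\varpi)^{-1}\varphi(\varpi^{-1}x)
\]
preserves $\Sc^-$, and the substitution $a\mapsto\varpi a$ in \eqref{eq:Lambda} gives $\Lambda_s(T\varphi)=2^{-s}\Lambda_s(\varphi)$. So $\varphi:=P(T)\varphi_0$ has the required property. \qed

\begin{remark}
\begin{enumerate}
\item Since $\Lambda_s$ is linear and $\Xi$ is chosen last, Theorem \ref{thm:main} also holds for any finite sum $\Phi=\sum_jc_j(s)\Phi_j$ with $\Phi_j$ standard and $c_j$ holomorphic near $0$. One chooses $\varphi_j$ for the pair $(Cc_j,\Phi_j)$ as above and applies Proposition \ref{prop:Xi} to $\sum_j\varphi_j$.
\item An obstruction to exact matching is given in \cite[Lemma 4.4]{LZ25}. Its proof concerns matching $\Phi_p$ \emph{divided} by a polynomial in $p^{-s}$, as happens when one keeps the Euler factor at a bad prime. It does not apply here, because $A(s)$ omits the Euler factors at $p\mid N$.
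\end{enumerate}
\end{remark}

\begin{thebibliography}{MW95}

\bibitem[DN69]{DN69}
K.~Doi and H.~Naganuma, \emph{On the functional equation of certain Dirichlet series}, Invent. Math. \textbf{9} (1969), 1--14.

\bibitem[Fol89]{Folland89}
G.~B. Folland, \emph{Harmonic analysis in phase space}, Ann. of Math. Studies 122, Princeton University Press, 1989.

\bibitem[GZ85]{GZ85}
B.~H. Gross and D.~B. Zagier, \emph{On singular moduli}, J. Reine Angew. Math. \textbf{355} (1985), 191--220.

\bibitem[GS16]{GS16}
N.~Gurevich and A.~Segal, \emph{Poles of the standard $\mathcal{L}$-function of $G_2$ and the Rallis-Schiffmann lift}, arXiv:1606.09069.

\bibitem[JZ87]{JZ87}
H.~Jacquet and D.~Zagier, \emph{Eisenstein series and the Selberg trace formula. II}, Trans. Amer. Math. Soc. \textbf{300} (1987), 1--48.

\bibitem[Kie21]{Kiefer21}
P.~Kiefer, \emph{Orthogonal Eisenstein series and theta lifts}, arXiv:2109.06603.

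\bibitem[Kud78]{Kudla78}
S.~S. Kudla, \emph{Theta-functions and Hilbert modular forms}, Nagoya Math. J. \textbf{69} (1978), 97--106.

\bibitem[Kud97]{Kudla97}
S.~S. Kudla, \emph{Central derivatives of Eisenstein series and height pairings}, Ann. of Math. \textbf{146} (1997), 545--646.

\bibitem[KR92]{KR92}
S.~S. Kudla and S.~Rallis, \emph{Ramified degenerate principal series representations for $\mathrm{Sp}(n)$}, Israel J. Math. \textbf{78} (1992), 209--256.

\bibitem[KR94]{KR94}
S.~S. Kudla and S.~Rallis, \emph{A regularized Siegel-Weil formula: the first term identity}, Ann. of Math. \textbf{140} (1994), 1--80.

\bibitem[LZ25]{LZ25}
Y.~Li and M.~Zhang, \emph{Hilbert Eisenstein series as Doi-Naganuma lift}, arXiv:2506.01688.

\bibitem[MW95]{MW95}
C.~M{\oe}glin and J.-L. Waldspurger, \emph{Spectral decomposition and Eisenstein series}, Cambridge Tracts in Math. 113, Cambridge University Press, 1995.

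\bibitem[Wei64]{Weil64}
A.~Weil, \emph{Sur certains groupes d'op\'erateurs unitaires}, Acta Math. \textbf{111} (1964), 143--211.

\bibitem[Zag75]{Zagier75}
D.~Zagier, \emph{Modular forms associated to real quadratic fields}, Invent. Math. \textbf{30} (1975), 1--46.

\bibitem[Zha26]{Zhang26}
M.~Zhang, \emph{Twisted Siegel-Weil formulas for $\mathrm{GL}_2$ over non-Galois quartic CM fields}, arXiv:2607.16893.

\end{thebibliography}
\end{document}
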